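\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title[Eigenvalues and orbit equivalence]
{Continuous eigenvalues and orbit equivalence of Cantor minimal systems:
short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano, Handelman and Hosseini embedded the additive eigenvalues of a Cantor
minimal system in its dimension group, with torsion-free quotient, and deduced
that certain (strong) orbit equivalence classes consist of weakly mixing
systems. We obtain these results by viewing the eigenvalue group as the
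intersection of the dimension group with a line in a real vector space. They
also showed that a simple Bratteli diagram with trivial rational subgroup can
be telescoped and ordered so as to give a weakly mixing system. We show, by one
estimate, that the usual left-to-right order does this after any sufficiently
fast telescoping.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dye \cite{Dye}, the orbit structure of an ergodic
transformation of a non-atomic Lebesgue probability space says nothing about
its eigenvalues. The topological theory, begun by Boyle \cite{Boyle}, is more
rigid. Giordano, Putnam and Skau \cite{GPS} classified Cantor minimal systems
$(X,T)$ up to strong orbit equivalence by the dimension group $K^0(X,T)$, and
up to orbit equivalence by its quotient $K^0_m(X,T)$. These groups restrict the
group $E(X,T)$ of additive continuous eigenvalues.
\medskip

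The rational eigenvalues are determined by the rational subgroup of $K^0(X,T)$
\cite{GPS,Ormes97}. Every element of $E(X,T)$ differs from an integer-valued
function by a real coboundary \cite{Ormes00}, and lies in the intersection
$I(X,T)$ of the ranges of the traces; see also \cite{Itza}. Cortez, Durand and
Petite \cite{CDP} showed, by estimating entrance times, that $I(X,T)/E(X,T)$ is
torsion-free when there are no non-zero infinitesimals.
\medskip

Giordano, Handelman and Hosseini \cite{GHH} represent each eigenvalue in
$(0,1)$ by a clopen set, and so construct an embedding
$\Theta:E(X,T)\to K^0(X,T)$ with torsion-free cokernel. They conclude that an
irrationally miscible dimension group with trivial rational subgroup has only
weakly mixing realizations. Assuming only that the rational subgroup is
trivial, they construct a weakly mixing order on a telescoping of a given
Bratteli diagram. Since they do not single out one of these statements as the
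main theorem, we prove them all, in Theorems \ref{clopen}, \ref{line},
\ref{classes} and \ref{order}. No result of \cite{GHH} is assumed. The
simplification lies in two places.
\medskip

The first concerns $\Theta$. In \cite{GHH} it is defined through integer and
fractional parts, and its additivity is checked by cases. Rational eigenvalues
receive a separate argument, and torsion-freeness takes three more cases,
unperforation, and a lemma of Glasner and Weiss \cite{GW}. A shorter argument
was given earlier by Barge, Kellendonk and Schmieding \cite[Theorem 5]{BKS} for
the first \v Cech cohomology of tiling spaces, which include suspensions of
minimal subshifts. It represents cohomology classes by maps to the circle, and
extracts roots of eigenfunctions by homotopy lifting. Here we place $K^0(X,T)$
in the vector space of real functions modulo coboundaries. Then $\Theta$ is
scalar multiplication of the order unit, and its cokernel is a subgroup of a
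vector space. No cases, order theory or homotopy are needed. The vector space,
and the fact that $K^0(X,T)$ embeds in it, come from Ormes \cite{Ormes00}; we
reprove what we use. Division of a coboundary equation by an integer, which is
implicit in our argument, is also a step in \cite{GHH}.
\medskip

The second concerns the weakly mixing order. The proof in \cite{GHH} shows that
the tower heights are coprime, applies the Schur--Brauer theorem on
non-negative integer combinations, designs an order from the resulting
coefficients, and verifies a criterion on return times. Durand, Frank and Maass
\cite{DFM} remove irrational continuous eigenvalues by means of a summability
criterion and a telescoping adapted to a list of candidate eigenvalues. (Their
construction also preserves measurable eigenvalues, which we do not attempt.)
We use the standard left-to-right order, and ask only that the entries of each
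incidence matrix be at least three times the largest preceding height. The
proof amounts to noting that an integer of absolute value less than one is
zero. It rests on the familiar principle that an eigenvalue times a tower
height is nearly an integer \cite{Host,BDM}. The idea of destroying continuous
eigenvalues by grouping equal blocks together occurs in the scrambled Fibonacci
tiling of Frank and Sadun \cite{FS}.

\subsection{Topological dynamical systems}

A \emph{system} $(X,T)$ is a homeomorphism $T$ of a non-empty compact metric
space $X$. It is a \emph{Cantor minimal system} if $X$ is a Cantor set and all
orbits are dense. Invariant measures are Borel probability measures; every
system has one. We write $\partial F=F-F\circ T$.

The group $E(X,T)$ consists of the $\theta\in\R$ for which there is a
continuous \emph{eigenfunction} $\varphi:X\to\R/\Z$ with
$\varphi\circ T=\varphi+\theta$. If there is a dense orbit, a non-zero
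continuous solution of $f\circ T=e^{2\pi i\theta}f$ has constant modulus, so
complex eigenfunctions give the same group.

As in \cite{GHH}, we use the classical fact that a minimal system is
\emph{weakly mixing}, meaning that $T\times T$ is transitive, if and only if
$E(X,T)=\Z$ \cite{KR}.

\subsection{Ordered Bratteli diagrams}

We follow \cite{HPS}. Let $B$ be a Bratteli diagram with finite levels
$V_0=\{v_0\},V_1,V_2,\dots$, and let $X_B$ be its space of infinite paths from
$v_0$. Let $h(v)\ge1$ be the number of paths from $v_0$ to $v$, and put
\[
H_n=\max_{v\in V_n}h(v).
\]
A \emph{telescoping} keeps a subsequence of the levels, starting with $V_0$,
and takes the paths between them as edges. The diagram is \emph{simple} if some
telescoping has strictly positive incidence matrices. Simple diagrams are
understood to have infinite path space, which is then a Cantor set (but see
Remark \ref{finite}).

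An \emph{order} on $B$ is a linear order on the edges entering each vertex. The
paths from $v_0$ to a given vertex are then ordered by comparing the last edges
at which they differ. An order on a simple diagram is \emph{proper} if exactly
one infinite path consists of maximal edges and exactly one of minimal edges.
The \emph{Vershik map} $T_B$ sends the former path to the latter. On any other
path, it replaces a non-maximal initial segment by its successor and keeps the
remaining edges. It is a minimal homeomorphism of $X_B$.

\subsection{Dimension groups}

Let $(G,u)$ be an ordered abelian group with order unit. A \emph{trace} is a
positive homomorphism $\tau:G\to\R$ with $\tau(u)=1$, and $\Inf G$ is the
intersection of the kernels of the traces. The \emph{rational subgroup} is
\[
\Q(G,u)=\{g\in G:\ qg=pu\text{ for some integers }p\text{ and }q\ge1\}.
\]
It is called \emph{trivial} if it equals $\Z u$.

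For a Cantor minimal system, $K^0(X,T)=C(X,\Z)/\partial C(X,\Z)$, with the
classes of non-negative functions as positive cone and with $u=[1]$. Its traces
are the maps $[k]\mapsto\int k\,d\mu$ with $\mu$ an invariant measure
\cite{HPS}. The quotient $K^0_m(X,T)=K^0(X,T)/\Inf K^0(X,T)$ has the same
traces. As ordered groups with order unit, $K^0$ is an invariant of strong
orbit equivalence and $K^0_m$ is an invariant of orbit equivalence \cite{GPS}.
We need nothing else about these two relations.

The dimension group $K_0(B)$ of a diagram is the direct limit of the groups
$\Z^{V_n}$ under the incidence matrices. Its order unit $u$ is the class of
$(h(v))_{v\in V_n}$, for any $n$, and has infinite order. Telescoping does not
change $(K_0(B),u)$.

\section{Eigenvalues and real coboundaries}

In this section we identify $E(X,T)$ with the intersection of $K^0(X,T)$ and a
line. We begin with the lifting step. It is that of
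\cite[Lemma 2.1 and Theorem 2.2]{GHH}, except that one clopen set replaces a
covering.

\begin{lem}\label{lift}
Let $X$ be a totally disconnected compact metric space and let
$0<\epsilon\le\frac12$. Every continuous $\varphi:X\to\R/\Z$ has a continuous
lift $F:X\to(-\epsilon,1)$.
\end{lem}

\begin{proof}
The compact set $\varphi^{-1}(0)$ has a clopen neighbourhood $C$ which
$\varphi$ maps into the open arc $(-\epsilon,\epsilon)+\Z$. Let $F(x)$ be the
representative of $\varphi(x)$ in $(-\epsilon,\epsilon)$ for $x\in C$, and its
representative in $(0,1)$ for $x\notin C$.
\end{proof}

\begin{thm}\label{clopen}
Let $(X,T)$ be a system with $X$ totally disconnected. A real number $\theta$
belongs to $E(X,T)$ if and only if
\begin{equation}\label{basic}
k=\theta+\partial F\quad\text{for some }k\in C(X,\Z),\ F\in C(X,\R).
\end{equation}
In that case $\int k\,d\mu=\theta$ for every invariant measure $\mu$. If
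moreover $0<\theta<1$, then $k$ can be taken to be the indicator function of a
clopen set $U_\theta$.
\end{thm}

\begin{proof}
The function $\theta+\partial F$ is integer-valued exactly when $F \bmod 1$ is
an eigenfunction for $\theta$, and by Lemma \ref{lift} every eigenfunction has
this form. Integrating \eqref{basic} gives $\int k\,d\mu=\theta$. If
$0<\theta<1$, lift with $\epsilon=\min(\theta,1-\theta)$. Then
$|\partial F|<1+\epsilon$, so $-1<k<2$, and $k$ takes only the values $0$
and~$1$.
\end{proof}

Now let $(X,T)$ be a Cantor minimal system, let $G=K^0(X,T)$, and consider the
real vector space
\[
W=C(X,\R)/\partial C(X,\R).
\]

\begin{lem}[{\cite[Proposition 4.1]{Ormes00}}]\label{inject}
The natural homomorphism $G\to W$ is injective.
\end{lem}

\begin{proof}
If $k=\partial F$ is integer-valued, then $F\bmod1$ is continuous and
invariant, hence constant. So $F-c\in C(X,\Z)$ for some $c\in\R$, and
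$k=\partial(F-c)$.
\end{proof}

We therefore regard $G$ as a subgroup of $W$. The vector $u=[1]$ is non-zero,
since coboundaries have integral zero for an invariant measure. The next
theorem contains \cite[Corollary 2.6, Proposition 2.8 and Theorem 2.10]{GHH}.

\begin{thm}\label{line}
The formula $\Theta(\theta)=\theta u$ defines an isomorphism of $E(X,T)$ onto
$G\cap\R u$. Moreover:
\begin{enumerate}
\item $G/\Theta(E(X,T))$ is torsion-free;
\item $\Theta(E(X,T)\cap\Q)=\Q(G,u)$;
\item $\tau(\Theta(\theta))=\theta$ for every trace $\tau$ and every
$\theta\in E(X,T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition \eqref{basic} says precisely that $\theta u\in G$, which gives the
first assertion. The group $G/(G\cap\R u)$ embeds in the real vector space
$W/\R u$, which gives (1). Both sides of (2) equal $G\cap\Q u$. Finally, (3) is
the equality $\int k\,d\mu=\theta$.
\end{proof}

\begin{rem}
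Write $\theta\in E(X,T)$ as $m+t$ with $m\in\Z$ and $0\le t<1$, and put
$U_0=\emptyset$. Then $\Theta(\theta)=mu+[1_{U_t}]$. For $\theta\ge0$ this is
the defining formula in \cite{GHH}, so the two homomorphisms are the same. The
formula also shows that $\Theta$ is positive. Together with (3), this gives the
positive splitting of \cite[Corollary 2.7]{GHH}.
\end{rem}

\section{Irrational miscibility}

\begin{defn}[\cite{GHH}]
A simple dimension group $(G,u)$ is \emph{irrationally miscible} if, whenever
all traces take the same value at an element of $G$, that value is rational.
\end{defn}

This holds in particular if $\bigcap_\tau\tau(G)\subseteq\Q$. The consequences
for orbit equivalence \cite[Propositions 4.1 and 4.3]{GHH} follow from the
properties of $\Theta$, as they do in that paper.

\begin{thm}\label{classes}
Let $(X,T)$ be a Cantor minimal system, and suppose that $G=K^0(X,T)$
(respectively, $G=K^0_m(X,T)$) is irrationally miscible.
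\begin{enumerate}
\item Every Cantor minimal system $(Y,S)$ orbit equivalent to $(X,T)$ satisfies
$E(Y,S)\subseteq\Q$.
\item If $\Q(G,u)=\Z u$, then every Cantor minimal system strongly orbit
equivalent (respectively, orbit equivalent) to $(X,T)$ is weakly mixing.
\end{enumerate}
\end{thm}

\begin{proof}
Since $K^0$ and $K^0_m$ have the same traces, one is irrationally miscible if
and only if the other is. In each part, the hypotheses thus pass to all systems
in the class concerned, and it suffices to treat $(X,T)$.

Let $\theta\in E(X,T)$, and let $g$ be the image of $\Theta(\theta)$ in $G$.
Every trace takes the value $\theta$ at $g$, so $\theta$ is a rational number
$p/q$. Then $qg=pu$. If $\Q(G,u)=\Z u$, it follows that $g\in\Z u$, and
applying a trace gives $\theta\in\Z$.
\end{proof}

\section{Weakly mixing Bratteli--Vershik systems}

Irrational eigenvalues can also be excluded by the order on a diagram, whatever
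its dimension group. A \emph{run} is a set of edges with the same source and
the same range that are consecutive in the order. Of the preceding results,
this section uses only Lemma \ref{lift}.

\begin{prop}\label{runs}
Let $B$ be a properly ordered simple Bratteli diagram. Suppose that, for
infinitely many $n$, each vertex of $V_n$ is the source of a run of $3H_n$
edges. Then $E(X_B,T_B)\subseteq\Q$. If in addition $\Q(K_0(B),u)=\Z u$, then
$E(X_B,T_B)=\Z$.
\end{prop}

\begin{proof}
Write $T=T_B$ and let $\theta\in E(X_B,T)$. Lift an eigenfunction to a
continuous $F:X_B\to(-\frac12,1)$. Then $k=\theta+\partial F$ is continuous and
integer-valued, and for all $x\in X_B$ and $m\ge1$,
\begin{equation}\label{sum}
\Bigl|\sum_{i=0}^{m-1}k(T^ix)-m\theta\Bigr|=|F(x)-F(T^mx)|<\tfrac32 .
\end{equation}
Choose $n$ as in the hypothesis, so large that $k(x)$ depends only on the first
$n$ edges of $x$. For $v\in V_n$, let $g(v)\in\Z$ be the sum of the values of
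$k$ on the $h(v)$ paths from $v_0$ to $v$.

Let $x$ begin with the minimal path to $v$, followed by the first edge of a run
of $3H_n$ edges. As $i$ goes from $0$ to $3H_nh(v)-1$, the first $n$ edges of
$T^ix$ go through all the paths to $v$, once for each edge of the run. So
\eqref{sum}, divided by $3H_n$, gives
\[
|g(v)-\theta h(v)|<\frac1{2H_n}.
\]
Hence, for $v,w\in V_n$,
\begin{align*}
&|g(v)h(w)-g(w)h(v)|\\
&\qquad\le h(w)\,|g(v)-\theta h(v)|+h(v)\,|g(w)-\theta h(w)|<1 .
\end{align*}
The left side is an integer, so it is zero. Thus $g(v)/h(v)$ is a rational
number $p/q$ independent of $v\in V_n$.

Let $\mu$ be an invariant measure. The cylinders of the paths to $v$ are images
of one another under powers of $T$, so they have a common measure $\mu_v$.
Therefore
\[
\theta=\int k\,d\mu=\sum_{v\in V_n}g(v)\mu_v
=\frac pq\sum_{v\in V_n}h(v)\mu_v=\frac pq .
\]
Finally, the class of $g\in\Z^{V_n}$ in $K_0(B)$ satisfies $q[g]=pu$. If the
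rational subgroup is trivial, then $[g]=\ell u$ for an integer $\ell$, and
$\theta=p/q=\ell$.
\end{proof}

To define a \emph{left-to-right order}, number the vertices of each level, and
order the edges entering each vertex by the numbers of their sources, breaking
ties arbitrarily. The following theorem contains \cite[Theorem 4.4]{GHH}.

\begin{thm}\label{order}
Every simple Bratteli diagram $B$ has a telescoping on which each left-to-right
order is proper and gives a system whose additive eigenvalues are all rational.
If $\Q(K_0(B),u)=\Z u$, this system is weakly mixing.
\end{thm}

\begin{proof}
We may assume that all incidence matrices are strictly positive. For
$v\in V_n$ and $w\in V_m$ with $m>n+2$, every path from $V_{n+1}$ to $V_{m-1}$
then extends to a path from $v$ to $w$. Since $X_B$ is infinite, the number of
these paths tends to infinity with $m$. So we can choose $0=n_0<n_1<\cdots$
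such that at least $3H_{n_j}$ paths join each vertex of $V_{n_j}$ to each
vertex of $V_{n_{j+1}}$. Telescope to these levels; the heights $h(v)$ do not
change.

In a left-to-right order, every minimal edge starts at the first vertex of its
level. An infinite minimal path must therefore pass through the first vertex of
every level, and there is exactly one such path made of minimal edges. The same
holds for maximal edges and last vertices, so the order is proper. The edges
joining two given vertices form a run, so Proposition \ref{runs} applies.
\end{proof}

\begin{rem}\label{finite}
Nothing is lost by taking $X_B$ infinite. If a simple diagram is allowed to
have only $N<\infty$ infinite paths, then $(K_0(B),u)\cong(\Z,N)$. Its rational
subgroup is trivial only for $N=1$, and the one-point system is weakly mixing.
\end{rem}

\end{document}
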